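\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Region unknotting number and crossing number]{The region unknotting number falls arbitrarily far below half the crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every integer $m$, all knot diagrams with sufficiently large crossing number $c$ can be unknotted by at most $c/2-m$ region crossing changes. In particular, the difference between half the crossing number of a knot and its region unknotting number tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}

A knot diagram $D$ on $S^2$ with $c(D)$ crossings has $c(D)+2$ regions. A \textit{region crossing change} switches every crossing on the boundary of one region. Answering a question of Kishimoto, Shimizu \cite{shimizu} proved that any crossing change on a knot diagram is a composition of region crossing changes. The least number of them which turns $D$ into a diagram of the trivial knot is the \textit{region unknotting number} $u_R(D)$. For a knot $K$ with crossing number $c(K)$, the least value of $u_R(D)$ over the minimal crossing diagrams of $K$ is denoted by $u_R(K)$.

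The quantitative form of Shimizu's unknotting theorem is the inequality $u_R(K)\le c(K)/2+1$. Chumpungam and Shimizu \cite{cs} lowered the bound to $(c(K)+1)/2$, which is the best general bound that we know of. Smaller bounds are known for special families, such as torus knots \cite{torus} and $2$-bridge knots \cite{bridge}. We show that the constant term can be replaced by a term which tends to $-\infty$:

\begin{thm}\label{main}
For every integer $m$ there is an integer $c_m$ such that every knot diagram $D$ with $c(D)\ge c_m$ satisfies
$$u_R(D)\le \frac{c(D)}{2}-m.$$
\end{thm}

\noindent The diagram need not be minimal, prime or reduced. Applying the theorem to minimal crossing diagrams, we obtain:

\begin{cor}
For every $m$, only finitely many knots $K$ satisfy $u_R(K)\ge c(K)/2-m$.
\end{cor}

\noindent The corresponding statement for the ordinary unknotting number is false, since the $(2,c)$-torus knot has unknotting number $(c-1)/2$. It is noted in \cite{sgj} that no diagram with $u_R(D)=(c(D)+1)/2$ has been found. The first step of our argument shows that there is none:

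\begin{prop}\label{half}
Every knot diagram $D$ satisfies $u_R(D)\le c(D)/2$.
\end{prop}

\begin{rem}
The proof of Theorem \ref{main} ends with a compactness argument and gives no explicit value of $c_m$. We have not been able to decide whether $c(D)/2-u_R(D)$ grows at least like a positive power of $c(D)$.
\end{rem}

The proof looks for a linear family of trivial diagrams which divides the regions into many classes of odd size. It builds on three earlier ideas. The parity argument extends the one in \cite{cs}. The second moment estimate is the one used for covering radii of codes in \cite{hkm}. Trivial diagrams are produced by removing loops and rerouting overpasses, as in the work of Medina, Ram\'{\i}rez-Alfons\'{\i}n and Salazar \cite{mrs}.

In Section \ref{atoms}, we set up the linear algebra and prove Proposition \ref{half}. In Section \ref{flaps}, we study a projection for which the number of odd classes is always small. In Section \ref{proof}, we show that such a projection has a bounded number of crossings, which proves Theorem \ref{main}.

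\section{Properties of sets of regions}\label{atoms}

Let $P$ be an oriented knot projection on $S^2$ with $c$ crossings, and $V(P)$ its set of crossings. We give $P$ a checkerboard coloring. Sets of regions and sets of crossings are regarded as vectors over $\mathbb{Z}/2$. For a diagram $D$ on $P$ and $Y\subset V(P)$, let $D^Y$ be the result of changing the crossings in $Y$. A diagram is \textit{trivial} if it represents the trivial knot.

For a set $S$ of regions, let $\delta S$ be the set of crossings which have an odd number of their four corners in $S$. The region crossing changes at $S$ turn $D$ into a diagram which differs from $D^{\delta S}$ only at reducible crossings, and hence represents the same knot.

Splicing $P$ at a crossing $x$ gives two closed curves, the \textit{loops} at $x$. Let $w_x$ be the set of regions of $P$ which are shaded in a checkerboard coloring of one of these loops. Counting corners gives $\delta w_x=\{x\}$; this is the construction of \cite{shimizu}. Thus the linear map $\delta$ is onto. Its kernel has dimension two, and so is spanned by the two color classes.

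Let $H$ be a subspace of the space of sets of crossings. Two regions lie in the same \textit{$H$-atom} if every $S$ with $\delta S\in H$ contains both or neither of them. The regions of an atom have the same color, and there are at least $\dim H$ atoms. We also use the following observation.
\begin{itemize}
\item[$(*)$] Let $\delta S_1,\dots,\delta S_m\in H$. Suppose that a collection of regions contains, for each $j$, two regions which are separated by $S_j$ and by no other $S_i$. Then the collection meets at least $m$ atoms.
\end{itemize}
Indeed, the vectors which record membership in $S_1,\dots,S_m$ are constant on atoms, and those of the collection span $(\mathbb{Z}/2)^m$.

We call $H$ \textit{free} if there is a diagram $D_0$ on $P$ such that $D_0^Y$ is trivial for all $Y\in H$. An atom is \textit{odd} or \textit{even} according to its number of regions. Let $\omega(P)$ be the largest number of odd atoms of a free subspace.

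\begin{lem}\label{moment}
Every diagram $D$ on $P$ satisfies $u_R(D)\le \bigl(c+2-\sqrt{\omega(P)}\bigr)/2$.
\end{lem}

\begin{proof}
Take $H$ and $D_0$ realizing $\omega(P)$, and $S_0$ with $D^{\delta S_0}=D_0$. For every $S\in\delta^{-1}(H)$, the set $S_0+S$ unknots $D$. We have
$$f(S):=c+2-2|S_0+S|=\sum_R\chi_R(S_0)\chi_R(S),$$
where $\chi_R(S)$ is $-1$ if $R\in S$ and $1$ otherwise. The functions $\chi_R$ are characters of $\delta^{-1}(H)$, and two of them agree exactly when the regions lie in the same atom. By orthogonality, the mean of $f^2$ is
$$\sum_{\text{atoms }A}\Bigl(\sum_{R\in A}\chi_R(S_0)\Bigr)^2\ge\omega(P).$$
Replacing $S$ by its complement changes the sign of $f$. Hence $f(S)\ge\sqrt{\omega(P)}$ for some $S$.
\end{proof}

A \textit{reduction} of $P$ is a pair $(Q,H)$, where $Q$ is a knot projection with $V(Q)\subset V(P)$ and $H$ is a space of subsets of $V(P)\setminus V(Q)$, with the following property. There is crossing information on $V(P)\setminus V(Q)$ such that, whenever a diagram $E$ on $Q$ is extended by this information to a diagram $D$ on $P$, all the diagrams $D^Y$ $(Y\in H)$ represent the same knot as $E$. In particular $H$ is free. If $(Q',H')$ is a reduction of $Q$, then $(Q',H+H')$ is a reduction of $P$. We use two basic reductions.

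\smallskip
\noindent\textit{Removing a loop.} Let $Q$ be obtained by deleting one loop at $x$, and let $H$ be spanned by $\{x\}$. We place the loop above the rest and make it descending. It can then be shrunk to a kink, for either choice of the crossing at $x$.

\smallskip
\noindent\textit{Removing a flap.} A \textit{flap} is an arc of the curve $P$ whose ends lie in the interiors of two different edges bordering a common region. We fix such a region and call it the \textit{base}. Let $F$ be a flap with no self-crossing. Let $Q$ be obtained by replacing $F$ with an arc in the base, and let $H$ be spanned by the set of all crossings on $F$. This is a reduction because $F$ can be rerouted both when it is an overpass and when it is an underpass.

\begin{proof}[Proof of Proposition \ref{half}]
By Lemma \ref{moment} and the integrality of $u_R(D)$, it suffices to show $\omega(P)\ge2$. If both color classes are odd, take $H=0$. Otherwise, let $A$ be an even color class and $R\in A$. The set $\{R\}$ is a sum of sets $w_x$ and color classes, so $|A\cap w_x|$ is odd for some $x$. The span of $\{x\}$ is free, and it has the odd atoms $A\cap w_x$ and $A\setminus w_x$.
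\end{proof}

The next lemma allows us to use many crossings at once.

\begin{lem}\label{many}
For every $k$ there is an integer $k'$ with the following property. Any set of $k'$ crossings of a knot projection contains a subset $Y$ with $|Y|>k$ such that $D$ and $D^Y$ are both trivial for some diagram $D$.
\end{lem}

\begin{proof}
Two crossings are \textit{interlaced} if the curve visits them alternately. By Ramsey's theorem, we may assume that no two or every two of the given crossings are interlaced. In the first case we remove loops at these crossings, innermost first, and see that they span a free subspace.

In the second case, the curve visits $3n$ given crossings in the order $z_1,\dots,z_{3n},z_1,\dots,z_{3n}$, where $n$ is large. Cutting at $z_n,z_{2n},z_{3n}$ gives three pairs $B_1,B_2,B_3$ of arcs, where the two arcs of a pair have the same initial and terminal crossings. We call each $B_i$, and each union of two of them, a \textit{band}. A band consists of two arcs.

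Crossing information on a band $K$ is \textit{standard} if it comes from height functions which increase along both arcs or decrease along both arcs. Let $t(K)$ be the sum of the signs of the crossings between the interiors of the two arcs, and $\rho(K)$ its maximum over all standard choices. The increasing pairs of height functions form a convex set. It contains the two choices in which one arc is entirely above the other, and these give opposite values of $t(K)$. Reversing heights changes the sign of $t(K)$. Hence $t(K)$ takes all the values $-\rho(K),-\rho(K)+2,\dots,\rho(K)$.

Let $I$ be one of the $B_i$ and $J$ the union of the other two. Choose standard information on both, place $I$ above $J$, and choose the two crossings at their common ends arbitrarily. Each band is then realized by a $2$-braid, monotone in height, together with a pair of vertical segments at one end. So the knot is a closed $2$-braid in a tube whose core has one maximum and one minimum. It is therefore a $(2,q)$-torus knot. Splicing at a common end gives a link, each of whose two components consists of an arc of $I$ and an arc of $J$. Computing its linking number, we get
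$$q=t(I)+t(J)+\theta+O(1).$$
Here $\theta$ is the sum of the signs of those crossings between $I$ and $J$ which involve both components, and $O(1)$ denotes a quantity bounded by an absolute constant.

We claim that $I$ can be chosen so that $|\theta|\le\rho(J)+O(1)$. For arcs $\alpha$ and $\beta$, let $\alpha\cdot\beta$ be the sum of the signs of their interior crossings when $\alpha$ is above $\beta$. For non-overlapping bands $K=\alpha\cup\beta$ and $L=\alpha'\cup\beta'$, put
$$r(K,L)=\tfrac12(\alpha+\beta)\cdot(\alpha'+\beta').$$
The closed curves $\alpha-\beta$ and $\alpha'-\beta'$ have intersection number zero, so
\begin{equation}\label{cross}
\alpha\cdot\beta'+\beta\cdot\alpha'=r(K,L)+O(1).
\end{equation}
Write $r_{ij}=r(B_i,B_j)=-r_{ji}$. For $I=B_1$, equation (\ref{cross}) gives $\theta=r_{12}-r_{31}+O(1)$. On $J$, place $B_3$ above $B_2$, and within both of them place the first arc above the second, or within both place the second above the first. These two choices are standard. By (\ref{cross}), the average of their values of $t(J)$ is $r_{32}+O(1)$. Thus $\rho(J)\ge|r_{23}|-O(1)$. The same holds after permuting the indices cyclically.

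Now any three real numbers can be named $x,y,z$ so that $|x-y|\le|z|$. This is clear if they have the same sign. Otherwise, up to a common sign, they are $a\ge b\ge0>-d$, and either $a-b\le d$ or $b+d\le a$. Applying this to $r_{12},r_{23},r_{31}$ proves the claim.

Let $\{K,L\}=\{I,J\}$ with $\rho(K)\ge\rho(L)$. On $L$, choose increasing heights which agree on the two arcs at $n-1$ of the given crossings. By small perturbations, these crossings can be chosen independently while the information stays standard. Give them as nearly as possible equal numbers of positive and negative signs. Reversing the heights on $L$ if necessary, we have $\theta\, t(L)\le0$, and so $|\theta+t(L)|\le\rho(K)+O(1)$. Hence we can choose the information on $K$ so that $q=O(1)$. Changing $O(1)$ of the $n-1$ crossings makes $q=1$. Let $D$ be the resulting diagram, and let $Y$ consist of $k+1$ positive and $k+1$ negative crossings among these $n-1$. Then $D^Y$ also has $q=1$.
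\end{proof}

Let $(Q,H)$ be a reduction of $P$. A set $U$ of regions of $P$ is \textit{admissible} if $\delta U\setminus V(Q)\in H$. An $H$-atom $A$ is \textit{live} if $|A\cap U|$ is odd for some admissible $U$.

\begin{lem}\label{live}
For every $k$ there is an integer $s$ such that, if $\omega(P)\le k$, then every reduction of $P$ has at most $s$ live atoms.
\end{lem}

\begin{proof}
At most $k$ atoms are odd. Say that $z\in V(Q)$ \textit{splits} an even atom $A$ if $|A\cap w_z|$ is odd, where $w_z$ is taken in $P$. An admissible set is the sum of a union of atoms and some sets $w_z$ with $z\in V(Q)$. So every even live atom $A$ is split by some crossing $z_A$.

Suppose that $E$ and $E^Y$ are trivial diagrams on $Q$. Then $H$ and $Y$ span a free subspace for $P$. An even $H$-atom which is split by an odd number of elements of $Y$ is divided into two odd atoms of this subspace. Hence there are at most $k$ such $H$-atoms. In particular, each crossing of $Q$ splits at most $k$ atoms.

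Suppose that there are $n$ even live atoms. Draw an arrow from $A$ to $A'\ne A$ if $z_A$ splits $A'$. All out-degrees are at most $k$, so there are at least $n/(2k+1)$ of these atoms with no arrows between them. Their crossings $z_A$ are distinct. If $n/(2k+1)\ge k'$, then Lemma \ref{many} gives a subset $Y$ of these crossings for which more than $k$ atoms are split by exactly one element of $Y$. This is impossible, so $n$ is bounded.
\end{proof}

\section{Flaps and simple loops}\label{flaps}

Throughout this section, we assume $\omega(P)\le k$ and take $s$ from Lemma \ref{live}.

A \textit{stage} is a reduction $(Q,H)$ of $P$ obtained by successively removing \textit{simple} loops, that is, loops with no self-crossing. Thus $H$ is spanned by the crossings at which the loops were removed. For a set $S$ of regions of $Q$, let $\tilde S$ be the set of regions of $P$ contained in them. Counting corners at each removal shows that
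\begin{equation}\label{pull}
\delta\tilde S+\delta S\in H.
\end{equation}
In particular $\tilde S$ is admissible.

A region of $Q$ is \textit{pure} if the regions of $P$ contained in it lie in distinct $H$-atoms. These atoms are then live, so a pure region contains at most $s$ regions of $P$. The \textit{defect} of the stage is the number of regions of $P$ contained in impure regions of $Q$.

Let $(Q',H')$ be any reduction of the projection $Q$ of a stage. A pure region $p$ of $Q$ is a \textit{witness} if there is a set $U$ of regions of $Q$, admissible for $(Q',H')$, which meets the $H'$-atom of $p$ exactly in $p$.

\begin{lem}\label{witness}
The witnesses lie in at most $s$ of the $H'$-atoms.
\end{lem}

\begin{proof}
Let $R$ be a region of $P$ contained in a witness $p$. By (\ref{pull}), the set $\tilde U$ is admissible for $(Q',H+H')$. Moreover, the $(H+H')$-atom of $R$ lies both in the $H$-atom of $R$ and in $\tilde A$, where $A$ is the $H'$-atom of $p$. So it meets $\tilde U$ only in $R$, and it is live. Different atoms $A$ give different live atoms, and Lemma \ref{live} applies.
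\end{proof}

In the next two lemmas, \textit{bounded} means bounded in terms of $k$ and the defect, and \textit{many} means more than a sufficiently large bounded number.

\begin{lem}\label{disjoint}
The number of pairwise disjoint flaps of a stage $(Q,H)$ is bounded.
\end{lem}

\begin{proof}
Suppose that there are many disjoint flaps $F_j$. We may assume that each is minimal: if its edges are $e_0,\dots,e_\ell$, then no pair of them except $e_0,e_\ell$ borders a common region. Then it has no self-crossing, because the two incoming edges at a crossing border a common region. We call $e_1,\dots,e_{\ell-1}$ its \textit{interior} edges. We may also assume that all the bases are black.

Close $F_j$ to a simple closed curve $\gamma_j$ by an arc in its base. These arcs can be chosen so that any two cross at most once. Two closed curves on $S^2$ cannot cross exactly once, so the $\gamma_j$ are disjoint. Let $Y_j$ be the set of crossings on $F_j$. Removing any subfamily of the flaps gives a reduction $(Q',H')$, where $H'$ is spanned by the corresponding $Y_j$. The set of white regions on one side of $\gamma_j$ has image $Y_j$ under $\delta$. So white regions separated by a curve $\gamma_j$ of the subfamily lie in different $H'$-atoms.

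If many flaps have $\ell=1$, remove them. Then every set is admissible, so every pure region is a witness. There are at least $\dim H'$ atoms, and this contradicts Lemma \ref{witness}.

We may therefore assume that all the flaps have $\ell\ge2$. The tree dual to the curves $\gamma_j$ has a long path or many leaves. After passing to a subfamily, one of the following cases occurs.

\smallskip
\noindent\textbf{Case 1.} \textit{The curves are nested.} We may assume that the bases are all equal or all distinct. Keep every third flap, and remove the kept flaps. A region with corners on two flaps is the base of all the flaps between them. Hence a region bordering an interior edge of a kept flap has no corner on another kept flap.

For each kept $F_j$, let $p_j$ and $b_j$ be the white and black regions bordering one interior edge. Then $\delta\{p_j,b_j\}$ contains no removed crossing, so $p_j$ is a witness if it is pure. The $p_j$ are distinct, and an atom contains at most two of them. This contradicts Lemma \ref{witness}.

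\smallskip
\noindent\textbf{Case 2.} \textit{The curves bound disjoint disks $\Delta_j$, and each $F_j$ has an interior edge whose white region $p_j$ lies in $\Delta_j$.} Remove all the flaps. Let $b_j$ be the black region of that edge. The set $\delta\{p_j,b_j\}$ misses $Y_j$. For $i\ne j$, it meets $Y_i$ in zero or two crossings, because $b_j$ is the base of $F_i$, or borders exactly one interior edge of $F_i$, or does not border $F_i$.

A region in $\Delta_i$ which borders an interior edge of $F_i$ has just two corners at removed crossings, namely at the ends of that edge. By adding such regions with $i\ne j$ to $\{p_j,b_j\}$, we get a set $U$ such that $\delta U$ contains no removed crossing. Its only white region in $\Delta_j$ is $p_j$. So the pure regions among the $p_j$ are witnesses in distinct atoms, which again contradicts Lemma \ref{witness}.

\smallskip
\noindent\textbf{Case 3.} \textit{The curves bound disjoint disks $\Delta_j$, and no $F_j$ has such an edge.} Colors alternate along each side of a flap. So $\ell=2$, and the black region $b_j$ bordering $e_1$ lies in $\Delta_j$. The closing arc leaves both ends of $F_j$ on the side opposite to $b_j$. Hence the boundary of a slightly larger disk $\Delta_j^+$ meets $Q$ in only two points.

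Every crossing $x$ in $\Delta_j^+$ therefore has a loop inside $\Delta_j^+$, and we choose $w_x$ to consist of regions of $Q$ inside $\Delta_j^+$. Then
$$\{b_j\}=\sum_{x\in\delta\{b_j\}}w_x,$$
because the difference lies in $\ker\delta$ and omits regions of both colors. If $b_j$ is pure, take an $H$-atom $A_j$ with exactly one region in $b_j$. Then $|A_j\cap\tilde w_{x_j}|$ is odd for some crossing $x_j$ in $\Delta_j^+$. By removing the loops at the $x_j$, we see that $H$ and the sets $\{x_j\}$ span a free subspace. The sets $A_j\cap\tilde w_{x_j}$ are disjoint unions of its atoms, and each contains an odd atom. This contradicts $\omega(P)\le k$.
\end{proof}

We call a path of consecutive edges \textit{plain} if no two of its edges border a common region.

\begin{lem}\label{simple}
Let $C$ be a simple loop of a stage. The number of pairs of edges of $C$ which border a common region is bounded.
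\end{lem}

\begin{proof}
Divide the edges of $C$ greedily into consecutive plain paths $A_1,\dots,A_n$. Each of these paths except the last, together with the next edge, contains a flap, and these flaps can be taken disjoint. So $n$ is bounded by Lemma \ref{disjoint}. We bound the number of regions bordering both $A_i$ and $A_j$ $(i<j)$ by induction on $j-i$.

\smallskip
\noindent\textbf{Step 1.} Put $\alpha=A_i$ and $\beta=A_j$, and number their edges away from the part of $C$ between them. A region bordering the edge $a$ of $\alpha$ and the edge $b$ of $\beta$ is called the \textit{rung} $(a,b)$. The \textit{type} of a rung consists of its color and the side of $C$ on which it lies. Two rungs $(a,b)$ and $(a',b')$ on the same side satisfy
\begin{equation}\label{order}
a<a'\iff b<b'.
\end{equation}
Suppose that there are many rungs. Let $F\subset C$ be the flap cut off by the last rung on a side which has many rungs. From now on, we use the word rung only when both of its edges are interior edges of $F$.

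Let $G$ be the graph whose vertices are the regions, in which each interior edge of $F$ joins the two regions bordering it. Its degrees are at most $n$. Call a region \textit{exceptional} if it is impure, or borders an end edge of $F$, or borders a pair of edges of $F$ other than a pair consisting of an edge of $\alpha$ and an edge of $\beta$. By induction, the number of exceptional regions is bounded. Every other region has degree at most two in $G$, with equality only for rungs.

We call a region of degree one a \textit{tip}, and a component of $G$ \textit{good} if it has no exceptional region. All but a bounded number of tips lie in good components. If $U$ is a good component, then $\delta U$ contains no crossing on $F$.

\smallskip
\noindent\textbf{Step 2.} Two consecutive rungs $(a,b)$ and $(a',b')$ of the same type, with $a<a'$, form a \textit{box}. Its \textit{edges} are those strictly between $a$ and $a'$ or strictly between $b$ and $b'$. A rung is \textit{in} the box if both of its edges are. Every box contains a minimal box, and in a minimal box there is at most one rung of each type. So there are many minimal boxes of one type, no two of which have a common edge. We may assume that their bounding rungs are black, and we call their side of $C$ the \textit{inside}. We discard the boundedly many boxes having an edge which borders an exceptional region, or a tip outside the good components.

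Draw an arc from $\alpha$ to $\beta$ in each black inside rung. Remove successively the nested flaps cut off by these arcs, and finally the rest of $F$. This gives a reduction $(Q',H')$ whose removed crossings are those on $F$. Each of our boxes determines a rectangle on the inside, between two consecutive arcs. Let $T$ be the set of white regions in the rectangle. Then $\delta T$ is the set of crossings on its two sides along $\alpha$ and $\beta$, and $\delta T\in H'$. So the sets $T$ are disjoint unions of $H'$-atoms.

\smallskip
\noindent\textbf{Step 3.} We show that each remaining box gives either a witness in $T$ or a flap. Call an edge of the box \textit{white} if its inside region is white. Each crossing in $\delta T$ is an end of exactly one white edge. Let $W$ be the white inside rung in the box and $B$ the black outside rung in the box, when they exist. Their edges are white. The inside region of any white edge is $W$ or a tip.

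Suppose that $p\in T$ is a tip which is not adjacent to $B$ in $G$, or that $p\in T$ is a tip and $B$ does not exist. Its component $U$ is good, and it is a path starting at $p$. By symmetry, suppose that the successive edges of this path are $a_1,b_1,a_2,b_2,\dots$, with $a_1$ on $\alpha$. If $b_1$ exists, then the black outside rung $(a_1,b_1)$ is not in the box. The inside regions at $b$ and $b'$ are black, so $b_1>b'$ or $b_1<b$. If $b_1>b'$, then (\ref{order}) gives $a_2>a'>a_1$, then $b_2>b_1$, and so on. Thus the path never returns to the box. The same holds if $b_1<b$. Hence $U\cap T=\{p\}$, and $p$ is a witness.

We may now assume that every white edge is an edge of $W$ or of $B$. Suppose that $W$ exists and shares no edge with $B$. Put $U=\{W,B\}$, or $U=\{W\}$ if $B$ does not exist. The removed crossings in $\delta U$ form exactly the set $\delta T$. So $U$ is admissible, and $W$ is a witness.

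In the remaining case, $B$ exists and there are at most three white edges. The rest of the curve then meets the boundary of the rectangle in four or six points, and four of them are corners of $B$. These points are joined in pairs by arcs of the curve inside the rectangle. So one of the arcs joins two corners of $B$. Prolonged slightly at both ends, it is a flap with base $B$.

The witnesses from different boxes lie in different atoms, and the flaps from different boxes are disjoint. By Lemmas \ref{witness} and \ref{disjoint}, the number of boxes is bounded. This contradiction completes the induction.
\end{proof}

The \textit{length} of a removed loop is its number of edges in the projection from which it is removed.

\begin{lem}\label{long}
For every $t$ there are integers $d_t$ and $\ell_t$, depending only on $k$ and $t$, with the following property. If a stage is obtained by removing $t$ simple loops, then its defect is at most $d_t$, and at most $s$ of the removed loops have length greater than $\ell_t$.
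\end{lem}

\begin{proof}
Let $C_1,\dots,C_t$ be the loops and $P=Q_0,Q_1,\dots,Q_t$ the successive projections. We put $d_0=0$ and argue by induction.

The regions of $Q_t$ arise by joining regions of $Q_{t-1}$ across the edges of $C_t$. Call a region of $Q_{t-1}$ \textit{special} if it is impure or borders more than one edge of $C_t$. By Lemma \ref{simple}, the number of special regions and the number of their neighbors across $C_t$ are bounded in terms of $k$ and $d_{t-1}$. A region of $Q_t$ containing no special region consists of one pure region, or of two pure regions on opposite sides of $C_t$. It is pure, because each side of $C_t$ is a union of atoms of the new stage. A pure region contains at most $s$ regions of $P$, so we obtain the bound $d_t$.

At most $d_t$ regions of $Q_{j-1}$ lie in impure regions of $Q_t$. By Lemma \ref{simple}, each of them borders a bounded number of edges of $C_j$. So if $C_j$ is longer than a suitable $\ell_t$, then it contains an edge of $P$ whose two regions lie in a pure region of $Q_t$. These two regions lie in live atoms, and they are separated by $C_j$ and by no other $C_i$. By $(*)$ and Lemma \ref{live}, this happens for at most $s$ values of $j$.
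\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{moment}, it suffices to show that for each $k$, the projections with $\omega(P)\le k$ have a bounded number of crossings. Suppose that $P^1,P^2,\dots$ satisfy $\omega(P^n)\le k$ and that their numbers of crossings tend to infinity.

A stage obtained by $t$ removals has defect at most $d_t$, and each of its pure regions contains at most $s$ regions of $P^n$. So for fixed $t$ and large $n$, it still has a crossing, and hence a simple loop.

\smallskip
\noindent\textbf{Step 1.} Consider all ways of passing to a subsequence, choosing $t\ge0$, and removing $t$ successive simple loops from each $P^n$. For each way, count the indices $j\le t$ for which the length of the $j$th loop tends to infinity with $n$. This count is at most $s$ by Lemma \ref{long}. Choose a way which maximizes it, and let $Q^n$ be the resulting stages. Their defects are at most $d_t$.

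Continue to remove simple loops from $Q^n$ in any order. For each $j$, the length of the $j$th further loop is bounded in $n$, since otherwise passing to a subsequence would increase the count. This simple loop, together with the previously removed loops attached along it, forms a loop $L_j$ of $Q^n$ at a crossing $x_j$. As arcs of the curve, any two of the $L_j$ are nested or do not overlap. All crossings on $L_j$ disappear in the first $j$ further removals, so the number of edges of $L_j$ is also bounded in $n$.

For each $i$, consider the edges of $L_1,\dots,L_i$ and the edges immediately preceding these loops. Record their order along the curve, the loops containing them, their incidences at crossings, which pairs of them border a common region, and which of them border an impure region. There are finitely many possibilities for these data. By a diagonal argument, we may assume that for every $i$ the data are independent of $n$ for large $n$. We can thus speak of an infinite sequence $L_1,L_2,\dots$, every finite part of which occurs in $Q^n$ for all large $n$.

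\smallskip
\noindent\textbf{Step 2.} There is no infinite family of non-overlapping flaps on these edges. Indeed, each member of such a family would meet only finitely many others, because each crossing is visited twice. We could then select arbitrarily many disjoint flaps, contrary to Lemma \ref{disjoint}.

Each $L_j$ gives a flap between the two incoming edges at $x_j$. So only finitely many of the $L_j$ are innermost, and there is an infinite increasing chain of them. Its union $\Lambda$ is a path of edges which is infinite in both directions. Since $\Lambda$ does not contain infinitely many non-overlapping flaps, it consists of a finite middle part $M$ and two plain rays $\alpha$ and $\beta$.

\smallskip
\noindent\textbf{Step 3.} Each region borders at most one edge of $\alpha$. Hence only finitely many edges of $\alpha$ border a region which is impure or which also borders $M$. So we can choose $s+1$ loops of the chain whose crossings $x$ have the following properties: two of the edges at $x$ lie in $\alpha$, the other two lie in $\beta$, and the four regions at $x$ are pure and do not border $M$.

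Let $U_x$ be the set of these four regions. Each of them borders one edge of $\alpha$ at $x$ and one edge of $\beta$ at $x$. Since the rays are plain, the four regions are distinct and border no other edge of $\Lambda$. Thus $U_x$ is closed under adjacency across edges of $\Lambda$.

Take $n$ so large that this description is valid in $Q^n$ for a loop of the chain which strictly contains all the chosen loops. Remove the chosen loops from $Q^n$, innermost first. We get a reduction $(Q',H')$, where $H'$ is spanned by the $s+1$ chosen crossings. At every removed crossing, two opposite edges belong to the larger loop. So $\delta U_x$ contains no removed crossing, and $U_x$ is admissible.

Let $p_x$ be the region at $x$ between the two edges of the chosen loop at $x$, and $p'_x$ the opposite region. They are separated by $w_x$, and the other two regions of $U_x$ have the other color. So $p_x$ and $p'_x$ are both witnesses. For a chosen crossing $y\ne x$, the loop at $y$ passes through $x$ twice or not at all, so $w_y$ does not separate $p_x$ from $p'_x$. By $(*)$, the witnesses meet at least $s+1$ atoms. This contradicts Lemma \ref{witness}, and the theorem is proved. \hfill$\square$

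\end{document}
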